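# A Short Proof of Dimensionality Reduction for Maximum Matching and Max-TSP

Claude

*Autonomous unpublished manuscript*

## Abstract

Gao, Jayaram, Kolbe, Sapir, Schwiegelshohn, Silwal and Waingarten (ICML 2025) proved that a Gaussian map into $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ dimensions preserves the approximate solutions of Euclidean maximum matching and max-TSP, where $\lambda$ is the doubling dimension of the input. We give a short, self-contained proof of this theorem. We bound the error in each distance by two random charges, one for each endpoint, and show that all the charges together are small in expectation. The proof uses no chaining and no structural property of optimal solutions. Its only Gaussian estimate is the tail bound for a single vector. The same argument removes the dependence on $k$ from their bound for maximum $k$-hypermatching.

## 1 Introduction

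Multiplying a dataset by a random matrix is a cheap way to lower its dimension before solving a geometric problem on it. For $n$ points, the Johnson–Lindenstrauss (JL) lemma [JL84, DG03] keeps every distance within a factor $1\pm\varepsilon$ using $O(\varepsilon^{-2}\log n)$ dimensions. An optimization problem rarely needs every distance to be accurate, so fewer dimensions may be enough.

For many problems, the number needed is governed by the *doubling dimension* $\lambda$ of the input [GKL03]. Indyk and Naor [IN07] showed this for nearest neighbor search. Later work covers facility location [NSIZ21, HJKY25], discrete $k$-median [JKSSY26] and min-sum clustering [DK26]. The main theorem of Gao et al. [GJK+25, Theorem 2.1] treats maximum matching and max-TSP. It states that in dimension $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$, any good solution of the projected instance is a good solution of the original one.

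Their proof, the only one we know of, applies an exchange argument recursively to an optimal matching and obtains a sequence of shrinking balls. It places a net in each ball and then controls the images of *all* points near each net point. That step invokes a lemma of Indyk and Naor [IN07, Lemma 4.2], which is proved by chaining. Finally, it bounds a random distortion parameter for each ball and sums over the sequence.

This leads to a question: *does the theorem follow from the tail bound for one vector and the triangle inequality?*

### 1.1 Our Contributions

We show that it does. Theorem 2.1 recovers the theorem of Gao et al. with the same target dimension, and it also gives a two-sided version of their additive estimate for all matchings [GJK+25, Lemma 2.2]. Table 1 compares the two proofs.

| Step | [GJK+25] | This paper |
|---|---|---|
| Scale of a point | Exchange argument and recursion on an optimal matching | Distance to one fixed center |
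| Rounding to a net | Chaining lemma of [IN07] | Triangle inequality through a common hub |
| Total error | Distortion parameters summed over levels | One charge per point |
| Lower bound on the projected optimum | Separate argument | Same inequality |
| Tours and hypermatchings | Decomposition into matchings | Same inequality |

*Table 1: The steps of the two proofs.*

The idea is to give each point a list of at most $(8/\varepsilon)^\lambda$ *hubs*, so that any two points have a common hub close to one of them. The error in a distance is then controlled by the errors in two point-to-hub distances. We charge each point for the worst error on its own list. A matching or a tour uses each point at most twice, so only the *sum* of the charges matters, and linearity of expectation bounds that sum. We never take a maximum over all the points of a ball, which is why chaining is unnecessary.

As a by-product, the target dimension for maximum $k$-hypermatching drops from $O(\varepsilon^{-2}k^2\lambda\log\frac k\varepsilon)$ [GJK+25, Theorem 2.3] to $O(\varepsilon^{-2}\lambda\log\frac1\varepsilon)$ (Theorem 2.3). We do not revisit the lower bounds of Gao et al., or their results on spanning trees and diversity measures.

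**Origins of the Ideas.** We keep the outline of [GJK+25]: assign the points scales that sum to $O(\mathrm{opt})$, round each pair at the larger of its two scales, and apply Markov's inequality. The comparison between the $1$-median and maximum matching is classical [FM00], and Gao et al. use it for a different result, their $\sqrt2$-approximation. Random solutions as lower bounds on the optimum appear in [Ind99].

Nets that become coarser away from a center are standard in coreset constructions [HM04]. Dallal and Krauthgamer [DK26] use nets around $1$-medians to analyze JL maps. Our hubs are a single-scale form of Slivkins's common beacons [Sli07], and they resemble the proxy sets of Driemel et al. [DHP+26]. Jain, Pham and Vuong [JPV23] sum expected errors to preserve maximum matchings in host graphs of bounded degree. Our contribution is to combine these ideas into the pointwise bound of Lemma 2.2.

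### 1.2 Preliminaries

Throughout, $P\subset\mathbb R^d$ is a set of $n\ge3$ points, $\lambda\ge1$, and $B(x,R)$ is a closed Euclidean ball. We write $\operatorname{ddim}(P)\le\lambda$ if, for every ball, the points of $P$ in it can be covered by $2^\lambda$ balls of half its radius.

We use the usual *packing bound*: for $0<s\le R$, a subset of $P\cap B(x,R)$ whose pairwise distances exceed $s$ has at most $(4R/s)^\lambda$ points. Indeed, halving the radius $\lceil\log_2(2R/s)\rceil$ times produces at most that many balls, and each has diameter at most $s$.

**Definition 1.1.** A random matrix $G\in\mathbb R^{t\times d}$ is a *Gaussian JL map* if its entries are independent $N(0,\frac1t)$ variables.

The next lemma is the standard calculation behind the JL lemma (cf. [DG03]). We include its proof for completeness.

**Lemma 1.2.** *Let $0<\delta<1$, $m\ge3$ and $t\ge2\delta^{-2}\ln m$. For a Gaussian JL map $G\in\mathbb R^{t\times d}$ and a nonempty set $X\subset B(0,R)$ of at most $m$ vectors,*
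$$\mathbf E\max_{x\in X}\big|\|Gx\|-\|x\|\big|\le2\delta R.$$

*Proof.* For a unit vector $x$, the variable $t\|Gx\|^2$ is chi-squared, so $\mathbf E\,e^{\theta t\|Gx\|^2}=(1-2\theta)^{-t/2}$ for $\theta<\frac12$. Apply Markov's inequality with $\theta=(1-a^{-2})/2$. Both $\Pr(\|Gx\|\ge a)$ for $a>1$ and $\Pr(\|Gx\|\le a)$ for $0<a<1$ are at most
$$a^te^{-t(a^2-1)/2}\le e^{-t(a-1)^2/2},$$
where we used $\ln a\le a-1$. By a union bound, the maximum in the lemma exceeds $sR$ with probability at most $2me^{-ts^2/2}$. Its expectation is therefore at most $R$ times
$$\delta+\int_\delta^\infty2me^{-ts^2/2}\,ds\le\delta+\frac{2me^{-t\delta^2/2}}{t\delta}\le2\delta,$$
since $t\delta^2\ge2\ln m\ge2$. ∎

## 2 Matchings and Tours in Doubling Sets

This section proves the main theorem. We view a solution, whether a matching or a tour, as a graph $H$ on $P$, and write
$$\operatorname{cost}(H)=\sum_{\{p,q\}\in H}\|p-q\|,\qquad \operatorname{cost}(G(H))=\sum_{\{p,q\}\in H}\|Gp-Gq\|.$$
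For the problem at hand, $\operatorname{opt}(P)$ and $\operatorname{opt}(G(P))$ are the largest values of these two costs. A solution is *$\alpha$-approximate* if its cost is at least $1/\alpha$ times the optimum.

**Theorem 2.1.** *Fix a constant $A\ge2$. Let $0<\varepsilon<1$, and let $G\in\mathbb R^{t\times d}$ be a Gaussian JL map with $t\ge C\varepsilon^{-2}\lambda\log\frac2\varepsilon$, where $C$ is sufficiently large and depends only on $A$. If $\operatorname{ddim}(P)\le\lambda$, then with probability at least $9/10$ the following hold for both maximum matching and max-TSP.*

1. *Every solution $H$ satisfies $|\operatorname{cost}(G(H))-\operatorname{cost}(H)|\le\varepsilon\operatorname{opt}(P)$.*
2. *For every $1\le\alpha\le A$, every $\alpha$-approximate solution for $G(P)$ is $(1+\varepsilon)\alpha$-approximate for $P$.*

With $A=2$ and $\alpha=1+\varepsilon$, part 2 says that $(1+\varepsilon)$-approximate solutions for $G(P)$ are $(1+3\varepsilon)$-approximate for $P$. With an arbitrary constant $A$, it says that $O(1)$-approximate solutions are preserved. These are the two assertions of [GJK+25, Theorem 2.1].

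We derive the theorem from a lemma that concerns only distances.

**Lemma 2.2.** *Let $0<\delta<1$, and let $G\in\mathbb R^{t\times d}$ be a Gaussian JL map with $t\ge2\delta^{-2}\lambda\ln\frac8\delta$. Suppose $\operatorname{ddim}(P)\le\lambda$, and fix $c\in P$. There are random variables $Z_p\ge0$, one for each $p\in P$, such that $\mathbf EZ_p\le8\delta\|p-c\|$ and, for every outcome of $G$,*
$$\big|\|Gp-Gq\|-\|p-q\|\big|\le Z_p+Z_q\qquad\text{for all }p,q\in P.$$

*Proof of Theorem 2.1.* Let $\mu$ be the average distance between two distinct points of $P$. The average of $\sum_p\|p-c\|$ over $c\in P$ is $(n-1)\mu$, so we can fix $c$ for which this sum is at most $(n-1)\mu$. Apply Lemma 2.2 with this $c$ and $\delta=\varepsilon/(640A)$. By Markov's inequality, with probability at least $9/10$,
$$\sum_{p\in P}Z_p\le80\delta(n-1)\mu.\tag{1}$$
The rest of the proof is deterministic given (1).

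Every solution has maximum degree at most $\Delta$, where $\Delta=1$ for matchings and $\Delta=2$ for tours. Some solution has at least $\Delta(n-1)/2$ edges. Relabeling its vertices by a uniformly random permutation gives a solution in which each edge has expected length $\mu$. Hence
$$\operatorname{opt}(P)\ge\Delta(n-1)\mu/2.\tag{2}$$
Now sum the inequality of Lemma 2.2 over the edges of any solution $H$. By (1) and (2),
$$|\operatorname{cost}(G(H))-\operatorname{cost}(H)|\le\Delta\sum_{p\in P}Z_p\le160\delta\operatorname{opt}(P)=\frac{\varepsilon}{4A}\operatorname{opt}(P).\tag{3}$$
This proves part 1.

For part 2, applying (3) to an optimal solution for $P$ gives $\operatorname{opt}(G(P))\ge(1-\frac\varepsilon{4A})\operatorname{opt}(P)$. If $H$ is $\alpha$-approximate for $G(P)$, then applying (3) to $H$ gives
$$\operatorname{cost}(H)\ge\Big(\frac1\alpha-\frac\varepsilon{2A}\Big)\operatorname{opt}(P)\ge\frac{1-\varepsilon/2}{\alpha}\operatorname{opt}(P)\ge\frac{\operatorname{opt}(P)}{(1+\varepsilon)\alpha}.\qquad∎$$

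The same proof handles *maximum $k$-hypermatching*. Here a solution splits $P$ into groups of size $k$, and its cost is the total distance between pairs in the same group.

**Theorem 2.3.** *Theorem 2.1 holds for maximum $k$-hypermatching with the same target dimension, simultaneously for all $k\ge2$ that divide $n$.*

*Proof.* A solution is a disjoint union of $k$-cliques. It has maximum degree $\Delta=k-1$ and $\Delta n/2$ edges, and relabeling it gives another solution. The argument after (1) therefore applies unchanged, and the event (1) does not depend on $k$. ∎

### 2.1 Proving Lemma 2.2

Translating $P$ changes no distance, before or after applying $G$, so we assume $c=0$. We first construct the hubs. This step does not involve $G$.

**Lemma 2.4.** *Suppose $0\in P$, $\operatorname{ddim}(P)\le\lambda$ and $0<\delta<1$. There are sets $N_p\subseteq P\cap B(0,2\|p\|)$, one for each $p\in P$ and each of size at most $(8/\delta)^\lambda$, with the following property. Whenever $p,q\in P$ and $\|q\|\le\|p\|$, some $y\in N_p\cap N_q$ satisfies $\|q-y\|\le\delta\|p\|$.*

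*Proof.* List $P$ in farthest-first order [Gon85]: start with $0$, and repeatedly append a point farthest from the set listed so far. For $r\ge0$, let $Y_r$ be the shortest prefix such that every point of $P$ is within distance $r$ of $Y_r$. Then $0\in Y_r$, and $Y_r$ grows as $r$ decreases. Each point of $Y_r$ was appended at distance more than $r$ from its predecessors, so all pairwise distances in $Y_r$ exceed $r$. Define
$$N_p=Y_{\delta\|p\|}\cap B(0,2\|p\|).$$
We have $N_0=\{0\}$, and for $p\ne0$ the packing bound gives $|N_p|\le(8/\delta)^\lambda$.

Given $\|q\|\le\|p\|$, let $y$ be a point of $Y_{\delta\|p\|}$ nearest to $q$. Then $\|q-y\|\le\delta\|p\|$. Since $0\in Y_{\delta\|p\|}$, we also have $\|q-y\|\le\|q\|$, and so $\|y\|\le2\|q\|\le2\|p\|$. As $Y_{\delta\|p\|}\subseteq Y_{\delta\|q\|}$, the point $y$ lies in both $N_p$ and $N_q$. ∎

*Proof of Lemma 2.2.* With the sets of Lemma 2.4, define
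$$W_p=\max_{y\in N_p}\big|\|Gp-Gy\|-\|p-y\|\big|,\qquad Z_p=W_p+2\delta\|p\|.$$
The maximum involves at most $(8/\delta)^\lambda$ fixed vectors $p-y$, each of length at most $3\|p\|$. Lemma 1.2 gives $\mathbf EW_p\le6\delta\|p\|$, and hence $\mathbf EZ_p\le8\delta\|p\|$.

Take $p,q\in P$, named so that $\|q\|\le\|p\|$, and let $y$ be their common hub from Lemma 2.4. By the triangle inequality in each of the two spaces,
$$
\begin{aligned}
\big|\|Gp-Gq\|-\|p-q\|\big|
&\le\big|\|Gp-Gy\|-\|p-y\|\big|+\|Gq-Gy\|+\|q-y\|\\
&\le W_p+W_q+2\|q-y\|\\
&\le Z_p+Z_q.
\end{aligned}
$$
The second line uses $y\in N_p$ and $y\in N_q$. The third uses $\|q-y\|\le\delta\|p\|$. ∎

**Remark 2.5.** The proof is now complete. We note separately that heavier tools remove the factor $\log\frac2\varepsilon$. Take instead $Z_p=\max_{x\in T_p}|\|Gx\|-\|x\||$, where $T_p=\{p-q:q\in P,\ \|q\|\le\|p\|\}$. The matrix deviation inequality [LMPV17] states that
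$$\mathbf EZ_p\le O(t^{-1/2})\,\mathbf E\max_{x\in T_p}|\langle g,x\rangle|$$
for a standard Gaussian vector $g$. The set $T_p$ contains $0$, and for $0<s\le\|p\|$ it is covered by $(2\|p\|/s)^\lambda$ balls of radius $s$. Dudley's inequality [Ver18, Section 8.1] thus bounds the last expectation by
$$O\Big(\int_0^{\|p\|}\sqrt{\lambda\ln(2\|p\|/s)}\,ds\Big)=O(\sqrt\lambda\,\|p\|).$$
So Theorems 2.1 and 2.3 also hold with $t=O(\varepsilon^{-2}\lambda)$. Both cited inequalities rest on chaining, which the proof above avoids.
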